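# On sparse Weyl polynomials and the rate of approach to Tsirelson's bound in Quantum Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded Hermitian operators for the Bell-CHSH inequality are constructed for the free massive scalar field in two causal tangent diamonds of $1+1$ Minkowski spacetime. Each is a sum of at most $N$ Weyl operators with explicit test functions, and the vacuum correlator is within $O((\log N)^9/N^2)$ of $2\sqrt2$. Earlier constructions contain a setting that depends on a single smeared field, and we prove that this forces a deficit of order at least $1/(N\log N)$. A parity argument shows that the new exponent 2 is optimal whenever the Weyl terms are resolved by the vacuum, as they are here and in the modular limit used previously.

## I. Introduction

Summers and Werner proved that the vacuum of a free field violates the Bell-CHSH inequality [1] up to Tsirelson's bound $2\sqrt2$ [2], both for complementary wedges [3] and for tangent diamonds [4]. Their theorems concern a supremum over entire local algebras. The present work asks how many Weyl operators are needed to come close to that supremum.

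Let $\varphi$ be the free real scalar field of mass $m>0$ in $1+1$ dimensions. For real test functions, the Weyl operators $W_h=e^{i\varphi(h)}$ obey

$$
W_hW_{h'}=e^{-\frac i2\Delta_{PJ}(h,h')}W_{h+h'},\qquad \langle0|W_h|0\rangle=e^{-\frac12\|h\|^2},\tag{1}
$$

where $\Delta_{PJ}(h,h')=2\,\mathrm{Im}\langle h|h'\rangle$, see Appendix A. Test functions with the same one-particle vector are identified. A *Weyl polynomial with $N$ terms* is a linear combination of $N$ Weyl operators.

Alice's settings $(A,A')$ and Bob's settings $(B,B')$ are Hermitian operators of norm at most 1, localized respectively in the tangent diamonds

$$
O_\pm=\{(t,x):\ |x\mp R|+|t|<R\}.
$$

The Bell-CHSH operator and its *deficit* are

$$
\mathcal C=(A+A')B+(A-A')B',\qquad \varepsilon=2\sqrt2-|\langle0|\mathcal C|0\rangle| .\tag{2}
$$

Guimaraes, Roditi and Sorella [5] proposed settings of the form $\int dk\,\hat\sigma(k)W_{kh}$ and reported the value 2.752 in this geometry. They have since withdrawn that value [7]: four functions of single smeared fields have a common Gaussian hidden-variable model and cannot exceed 2 [6,7].

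The closest valid result is due to Caribé, Guimaraes, Roditi and Sorella [6], for complementary wedges. There Alice uses two anticommuting Fejér polynomials, each in one smeared field, and Bob uses the normalized sum and difference of two such polynomials. The supremum over this family is $2\sqrt2$, and degree 511 gives 2.80027. Inserting the Fejér coefficients into the limiting formula of [6] gives $\varepsilon=O(\log N/N)$. That paper asks whether other summation schemes are more efficient. A different bosonic construction appears in [8], and fermionic ones in [9,10].

To state the results, let $F$ be the set of test functions occurring in $A$ or $A'$. Let $\gamma$ be the least eigenvalue of the Gram matrix of the coherent states $W_h|0\rangle$, $h\in F+F$. We call the settings *resolved* if $\gamma\ge\frac12$.

If $A,A'$ have at most $N$ terms each, then $|F+F|\le3N^2$. By Gershgorin's theorem, they are resolved as soon as distinct $h,h'\in F+F$ satisfy

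$$
\|h-h'\|^2\ge2\log(6N^2).\tag{3}
$$

This holds for every polynomial of [6] in the modular limit taken there, in which the norms of the test functions diverge.

We prove the following.

* **Theorem 1.** There are absolute constants $C,N_0$ such that, for all $m,R>0$ and $N\ge N_0$, there are resolved settings in $O_\pm$, each a Weyl polynomial with at most $N$ terms, for which
$$\langle0|\mathcal C|0\rangle\ \ge\ 2\sqrt2-C\,\frac{(\log N)^9}{N^2}.$$

* **Theorem 2.** Suppose that one setting has the form $\sum_{j=1}^Nc_jW_{\lambda_jh}$, with $N\ge3$, any test function $h$ and any real $\lambda_j$. Then $\varepsilon\ge c/(N\log N)$ for an absolute constant $c>0$, whatever the other three settings are.

* **Theorem 3.** If $A,A'$ are Weyl polynomials with at most $N$ terms each, then $\varepsilon\ge\gamma/(36N^2)$, whatever Bob's settings are.

The optimal deficit among resolved settings is therefore $N^{-2+o(1)}$. No change of coefficients, frequencies or test functions can take the scheme of [6] beyond $N^{-1+o(1)}$.

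The operators are built in Sect. II. Sect. III supplies the test functions and proves Theorem 1. Theorems 2 and 3 are proved in Sect. IV, and Sect. V concludes. Two appendices contain the field conventions and a Fourier estimate. The constants $C,c>0$ may change from line to line.

## II. Construction of the bounded Hermitian operators

### A. Weyl polynomials and matrix symbols

As in [6,11], we use Weyl operators that anticommute, but we take two pairs on each side. For $k,l\in\mathbb Z^4$ put

$$J(k,l)=k_1l_2-k_2l_1+k_3l_4-k_4l_3 .$$

Sect. III provides test functions $f_k$ in $O_+$ and $g_k$ in $O_-$, depending additively on $k$, such that

$$
\Delta_{PJ}(f_k,f_l)=\pi J(k,l),\qquad \Delta_{PJ}(g_k,g_l)=-\pi J(k,l).\tag{4}
$$

In terms of the Pauli matrices, define the Hermitian unitaries

$$
\Sigma_k=i^{k_1k_2+k_3k_4}\,\sigma_1^{k_1}\sigma_2^{k_2}\otimes\sigma_1^{k_3}\sigma_2^{k_4}.
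$$

They satisfy $\Sigma_k\Sigma_l=e^{-i\pi J(k,l)/2}\Sigma_{k+l}$ and $\Sigma_{-k}=\Sigma_k$.

Consider the rules

$$
a(u+\pi,v)=\sigma_2\,a(u,v)\,\sigma_2,\qquad a(u,v+\pi)=\sigma_1\,a(u,v)\,\sigma_1.\tag{5}
$$

A *symbol* is a smooth Hermitian $4\times4$ matrix function of $\xi=(u_1,v_1,u_2,v_2)$ that obeys (5) in each pair $(u_j,v_j)$, with the Pauli matrices acting on the $j$-th tensor factor. It is determined by its values on the cell $[-\frac\pi2,\frac\pi2]^4$.

The rules force the $k$-th Fourier coefficient of a symbol to be a multiple of $\Sigma_k$. Thus

$$
a(\xi)=\sum_ka_ke^{ik\cdot\xi}\Sigma_k,\qquad a_{-k}=\bar a_k,\qquad \tau(a^2)=\sum_k|a_k|^2,
$$

where $\tau$ is the average of $\frac14\mathrm{tr}$ over the cell. When the sum is finite, define the Hermitian operators

$$
a[f]=\sum_ka_kW_{f_k},\qquad a[g]=\sum_ka_kW_{g_k}.
$$

**Lemma 1.** Both $a[f]$ and $a[g]$ have norm at most $\|a\|_\infty=\sup_\xi\|a(\xi)\|$.

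*Proof.* By (1) and (4), the phases cancel in $U_k=W_{f_k}\otimes\bar\Sigma_k$. Hence $U_k$ is a unitary representation of $\mathbb Z^4$, and $U_k=\int e^{ik\cdot\xi}d\Pi(\xi)$ for a spectral measure $\Pi$. It follows that

$$\sum_k a_kU_k\otimes\Sigma_k=\int d\Pi(\xi)\otimes a(\xi)$$

has norm at most $\|a\|_\infty$. Every $\bar\Sigma_k\otimes\Sigma_k$ fixes the vector $\sum_je_j\otimes e_j$, and restricting to this vector gives $a[f]$. For $a[g]$, exchange $\Sigma_k$ and $\bar\Sigma_k$, which replaces $a(\xi)$ by its transpose. ∎

We now need two anticommuting symbols whose squares equal 1 outside a very small set, and which have few significant Fourier coefficients.

### B. A pair of symbols with a point defect

Let $e(x)=\exp(-x^{-8})$ for $x>0$ and $e(x)=0$ otherwise. Define

$$
\varrho(x)=\frac{e(x)}{e(x)+e(1-x)},\qquad \vartheta(u)=\pi\varrho(\tfrac12+2u)-\tfrac\pi2,\qquad \zeta(\xi)=\prod_{j=1}^4\varrho(2-4|\xi_j|).
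$$

Write $Q_r=[-r,r]^4$. The function $\vartheta$ is odd, strictly increasing on $[-\frac14,\frac14]$, and equal to $\pm\frac\pi2$ outside this interval. The cutoff $\zeta$ equals 1 on $Q_{1/4}$ and vanishes outside $Q_{1/2}$.

These functions are of Gevrey class $s=9/8$, meaning that their derivatives of order $\ell$ are bounded by $C^{\ell+1}\ell!^{\,s}$. This class contains the analytic functions and is closed under products and composition [14].

For $|u|\le\frac\pi2$, with $\vartheta=\vartheta(u)$, set

$$
\begin{aligned}
Z&=\sin\vartheta\,\sigma_1+\cos\vartheta\,(\cos v\,\sigma_2+\sin v\,\sigma_3),\\
E_1&=e^{ivZ}\big[\cos\vartheta\,\sigma_1-\sin\vartheta\,(\cos v\,\sigma_2+\sin v\,\sigma_3)\big],\\
E_2&=e^{ivZ}\big[-\sin v\,\sigma_2+\cos v\,\sigma_3\big].
\end{aligned}
$$

The matrix $Z$ and the two brackets correspond to an orthonormal frame of $\mathbb R^3$. On the brackets, multiplication by $e^{ivZ}$ is conjugation by $e^{ivZ/2}$. Therefore $Z,E_1,E_2$ are mutually anticommuting Hermitian unitaries.

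Since $Z=\pm\sigma_1$ near $u=\pm\frac\pi2$, it extends to a Gevrey function on $\mathbb R^2$ obeying (5). The projection $(1+Z)/2$ is of Powers-Rieffel type [12]. The function

$$
T=\tfrac12e^{ivZ}(Z\sigma_2Z-\sigma_2)
$$

also obeys (5). Indeed, under $v\to v+\pi$ the sign from the exponential cancels the sign in $\sigma_1\sigma_2\sigma_1=-\sigma_2$. Expanding $\sigma_2$ in the frame gives

$$T=\sin\vartheta\cos v\,E_1+\sin v\,E_2\qquad(|u|\le\tfrac\pi2).$$

We combine two copies by the usual Clifford product [13], evaluating the $j$-th factor at $(u_j,v_j)$. On the cell, the five matrices

$$
X=Z\otimes Z,\qquad \Gamma=(E_1\otimes1,\ E_2\otimes1,\ Z\otimes E_1,\ Z\otimes E_2)
$$

are mutually anticommuting Hermitian unitaries. Both $X$ and $T\otimes1+Z\otimes T$ are symbols. On the cell the latter equals $\Psi\cdot\Gamma$, where

$$
\Psi=\big(\sin\vartheta(u_1)\cos v_1,\ \sin v_1,\ \sin\vartheta(u_2)\cos v_2,\ \sin v_2\big).
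$$

This vector vanishes only at $\xi=0$. Away from that point, $X$ and $\Psi\cdot\Gamma/|\Psi|$ anticommute and square to 1.

### C. An additive core for the defect

The next step produces the quadratic gain. We confine the defect to a width $1/n$ in both $u_1$ and $u_2$. A general function with this resolution has about $n^2$ harmonics. A sum of two functions, each rapidly varying in only one variable, has about $n$.

Put $\chi=\frac\pi4-\frac12\vartheta(v_1)$ and $\alpha=\frac12\vartheta(v_2)$, and define

$$
\begin{aligned}
M_1(t)&=\cos\chi\,(\sin t,\ \cos t\cos\alpha,\ 0,\ \cos t\sin\alpha),\\
M_2(t)&=\sin\chi\,(0,\ -\cos t\cos\alpha,\ \sin t,\ \cos t\sin\alpha).
\end{aligned}
$$

Since $\sin2\chi=\cos\vartheta(v_1)$ and $\cos2\alpha=\cos\vartheta(v_2)$,

$$
|M_1(t_1)+M_2(t_2)|^2=1-\cos t_1\cos t_2\cos\vartheta(v_1)\cos\vartheta(v_2).\tag{6}
$$

For an integer $n\ge1$ let

$$
t_j^{(n)}=(1-\zeta(\xi))\,\vartheta(u_j)+\zeta(\xi)\,\vartheta(nu_j),\qquad \Phi_n=M_1(t_1^{(n)})+M_2(t_2^{(n)}).
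$$

All four angles in (6) lie in $[-\frac\pi2,\frac\pi2]$, so $d_n=1-|\Phi_n|^2$ takes values in $[0,1]$. It vanishes if any coordinate has modulus at least $\frac14$. Inside $Q_{1/4}$ we have $\zeta=1$, so $d_n$ also vanishes there unless $|u_1|,|u_2|<\frac1{4n}$. Consequently

$$
\tau(d_n)\le\frac1{16\pi^4n^2}.\tag{7}
$$

To join this core to $\Psi$, consider

$$
\Xi=\zeta(\xi/2)\,\Phi_1+(1-\zeta(\xi/2))\,\Psi .
$$

**Lemma 2.** $\Xi$ has no zero in the cell outside $Q_{1/4}$.

*Proof.* In that region $|\Phi_1|=1$ and $\Psi\ne0$. Only points with $0<\zeta(\xi/2)<1$ need attention, and these lie in $Q_1$.

At such a point, components 1, 3 and 4 of $\Psi$ have the signs of $u_1$, $u_2$ and $v_2$. The same components of $\Phi_1$ have these signs or vanish. Hence $\Xi=0$ forces $u_1=u_2=v_2=0$. The second components are then $\sin v_1$ and $\sqrt2\sin(\vartheta(v_1)/2)$, both with the sign of $v_1$. So $\xi=0$, which is excluded. ∎

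Define

$$
Y_n=\begin{cases}\Phi_n\cdot\Gamma&\text{on }Q_{1/2},\\ \Xi\cdot\Gamma/|\Xi|&\text{on the rest of the cell.}\end{cases}
$$

For $n=1$ the two formulas agree on $Q_{1/2}\setminus Q_{1/4}$. Outside $Q_1$, $Y_1$ is the symbol $T\otimes1+Z\otimes T$ divided by its norm. Thus $Y_1$ extends to a Gevrey symbol. For general $n$,

$$
Y_n=Y_1+G_1(nu_1,\xi)+G_2(nu_2,\xi),\tag{8}
$$

where

$$
G_j(t,\xi)=\big[M_j\big((1-\zeta)\vartheta(u_j)+\zeta\vartheta(t)\big)-M_j(\vartheta(u_j))\big]\cdot\Gamma .
$$

The $G_j$ are Gevrey functions independent of $n$. They vanish for $\xi\notin Q_{1/2}$ and are constant in $t$ on each half-line $\pm t\ge\frac14$. Each term of (8) therefore extends to a symbol, and

$$
X^2=1,\qquad XY_n+Y_nX=0,\qquad Y_n^2=1-d_n.\tag{9}
$$

### D. The four settings

Appendix B shows that $X$ and each term of (8) can be approximated uniformly, within $n^{-2}/3$, by a Fourier truncation. The total number $N_n$ of retained frequencies and their maximal size $D_n=\max\sum_j|k_j|$ satisfy

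$$
N_n\le Cn(\log n)^{9/2},\qquad D_n\le Cn(\log n)^{9/8}\qquad(n\ge2).\tag{10}
$$

Call the resulting approximations $\tilde X$ and $\tilde Y_n$, and put

$$
a=\frac{\tilde X}{1+2n^{-2}},\qquad a'=\frac{\tilde Y_n}{1+2n^{-2}}.
$$

By (9), $\|\cos\phi\,X+\sin\phi\,Y_n\|_\infty\le1$ for every $\phi$. The denominator absorbs the truncation errors, so $\|\cos\phi\,a+\sin\phi\,a'\|_\infty\le1$ as well. By Lemma 1,

$$
A=a[f],\qquad A'=a'[f],\qquad B=\frac{a[g]+a'[g]}{\sqrt2},\qquad B'=\frac{a[g]-a'[g]}{\sqrt2}\tag{11}
$$

are Hermitian Weyl polynomials of norm at most 1, each with at most $N_n$ terms.

Both $\|a-X\|_\infty$ and $\|a'-Y_n\|_\infty$ are at most $3n^{-2}$. Together with (7) and (9), this gives

$$
\tau(a^2)+\tau(a'^2)\ge2-13n^{-2}.\tag{12}
$$

## III. The Bell-CHSH inequality in causal tangent diamonds

### A. The test functions

The test functions are spread over many length scales near the point of tangency, in the spirit of [4,9]. No knowledge of the modular operator of a massive diamond is needed.

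Write $[p,q]$ for the test function of Appendix A, which satisfies

$$\varphi([p,q])=\int dx\,(p\varphi+q\dot\varphi)\big|_{t=0}.$$

Fix a real $w\in C_0^\infty(0,1)$ with $\int w'^2=\pi$, and let $L\ge1$. For $j=1,2$ and $x>0$ define

$$
q_j(x)=w\Big(\frac{\log(R/x)}L-j\Big),\qquad r_j(x)=w'\Big(\frac{\log(R/x)}L-j\Big),
$$

and extend both by zero to $x\le0$. They are supported in $Re^{-(j+1)L}<x<Re^{-jL}$. With $\check q(x)=q(-x)$ and $e_1,\dots,e_4$ the basis of $\mathbb Z^4$, set

$$
f_{e_{2j-1}}=[0,r_j],\quad f_{e_{2j}}=[\partial_xq_j,0],\quad g_{e_{2j-1}}=[0,-\check r_j],\quad g_{e_{2j}}=[-\partial_x\check q_j,0].
$$

We have $\int r_j\,\partial_xq_j\,dx=-\pi$, and the supports for different $j$ are disjoint. Hence (A1) gives (4).

**Lemma 3.** Let $\eta=\max_i\|f_{e_i}-g_{e_i}\|$. Then

$$
\eta^2\le\frac{C(1+m^2R^2)}L,\qquad \|f_k-g_l\|\ge\frac\pi{2\eta}\quad(k\ne l).
$$

*Proof.* Each difference $f_{e_i}-g_{e_i}$ is $[0,b]$ or $[\partial_xb,0]$, where $b(x)$ is $r_j(|x|)$ or $q_j(|x|)$. By (A1), its squared norm is at most $\int\frac{dk}{4\pi}\omega_k|\hat b|^2$.

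Extend $b$ to the half-plane $y\ge0$ by $H(x,y)=b(\sqrt{x^2+y^2})$. The Fourier transform of $H$ in $x$ obeys

$$-\omega_k\,\partial_y|\hat H|^2\le|\partial_y\hat H|^2+\omega_k^2|\hat H|^2 .$$

Integrating over $y$ and $k$ gives

$$
\int\frac{dk}{2\pi}\omega_k|\hat b|^2\le\pi\int_0^\infty(b'^2+m^2b^2)\,\rho\,d\rho\le C\Big(\frac1L+m^2R^2e^{-2L}\Big),
$$

which proves the first claim.

By (4) and locality, $\Delta_{PJ}(f_k-g_l,\,f_{e_i}-g_{e_i})=\pi J(k-l,e_i)$. If $k\ne l$, the right side has modulus at least $\pi$ for some $i$. The left side has modulus at most $2\eta\|f_k-g_l\|$. ∎

### B. Proof of Theorem 1

For the settings (11),

$$\mathcal C=\sqrt2\,\big(a[f]\,a[g]+a'[f]\,a'[g]\big).$$

By (1), each correlator is the finite sum

$$
\langle0|a[f]\,a[g]|0\rangle=\sum_{k,l}a_k\bar a_l\,e^{-\frac12\|f_k-g_l\|^2}.
$$

On the diagonal, $\|f_k-g_k\|\le D_n\eta$. Off the diagonal we use Lemma 3. Since $\sum|a_k|^2\le1$,

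$$
\big|\langle0|a[f]\,a[g]|0\rangle-\tau(a^2)\big|\le\tfrac12D_n^2\eta^2+N_ne^{-\pi^2/(8\eta^2)},
$$

and likewise for $a'$.

Choose $L=(1+m^2R^2)n^5$. Then $\eta^2\le Cn^{-5}$, and by (10) the right side is $o(n^{-2})$. From (12), for all large $n$,

$$
\langle0|\mathcal C|0\rangle\ge2\sqrt2-\frac{20}{n^2}.\tag{13}
$$

Given a large $N$, take $n=\lfloor cN/(\log N)^{9/2}\rfloor$, with $c$ small enough that $N_n\le N$. Then (13) is the stated bound.

Finally, Lemma 3 with $l=0$ gives $\|f_k\|^2\ge cn^5$ for $k\neq0$. So (3) holds and the settings are resolved. ∎

## IV. Limits on the approach to Tsirelson's bound

In this section $\langle\cdot\rangle$ is the vacuum expectation. Changing the signs of Bob's settings if necessary, we assume $\langle\mathcal C\rangle\ge0$. With $A_\pm=(A\pm A')/\sqrt2$, the standard sum-of-squares identity reads

$$
4-\sqrt2\,\mathcal C=(A_+-B)^2+(A_--B')^2+(1-A^2)+(1-A'^2)+(1-B^2)+(1-B'^2).\tag{14}
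$$

The six terms are positive, and their expectations add up to $\sqrt2\,\varepsilon$.

### A. Functions of one smeared field: proof of Theorem 2

By the symmetries of $\mathcal C$, we may take the setting in question to be $A$. Write $A=P(\varphi(h))$ with $\|h\|=1$ and $P(x)=\sum_{j=1}^Nc_je^{i\lambda_jx}$. The vacuum distribution of $\varphi(h)$ is the standard Gaussian. The function $P$ is real, $|P|\le1$, and (14) gives

$$\mathbb E(1-P^2)\le\sqrt2\,\varepsilon .$$

We may assume $\varepsilon<0.1$.

First, $P$ has a zero $x_0\in[-2,2]$. Suppose instead that $P>0$ on this interval, whose complement has Gaussian measure below $0.05$. Then $\langle1-A\rangle\le\sqrt2\varepsilon+0.1$. Replacing $A$ by 1 gives a Bell-CHSH operator bounded by 2, and changes $\langle\mathcal C\rangle$ by at most $2\langle1-A\rangle$. Hence $\langle\mathcal C\rangle<2.5$, contradicting $\varepsilon<0.1$. The case $P<0$ is the same, with $A$ replaced by $-1$.

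Let $K=2N\lceil\log N\rceil$, and let $y_1,\dots,y_K$ be independent centered Gaussians of variance $\frac14$. The matrix

$$
\mathsf P_{ij}=P(x_0+y_i-y_j)
$$

has zero diagonal and rank at most $N$. Let $\mathsf S$ have zero diagonal and, off the diagonal, the entry $\pm1$ nearest to $\mathsf P_{ij}$.

For $i\ne j$ we have $|\mathsf S_{ij}-\mathsf P_{ij}|\le1-\mathsf P_{ij}^2$. Moreover, the density of $x_0+y_i-y_j$ is at most $\sqrt2e^{x_0^2}\le\sqrt2e^4$ times the standard Gaussian density. Some choice of the $y_i$ therefore satisfies

$$
\sum_{i,j}|\mathsf S_{ij}-\mathsf P_{ij}|\le2e^4K^2\varepsilon.\tag{15}
$$

Modulo 2, $\mathsf S$ is the all-ones matrix minus the identity, whose determinant $\pm(K-1)$ is odd. Thus $|\det\mathsf S|\ge1$.

All singular values of $\mathsf S$ are at most $K$. Since $\mathsf P$ has rank at most $N$, the $K-N$ smallest ones sum to at most the trace norm of $\mathsf S-\mathsf P$, which is bounded by (15). The arithmetic-geometric mean inequality and $K-N\ge K/2$ give

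$$
1\le K^N\,(4e^4K\varepsilon)^{K-N}.
$$

Using $K\le N^3$ and $N/(K-N)\le1/\log N$, we obtain $\varepsilon\ge1/(4e^7K)$. ∎

### B. The parity obstruction: proof of Theorem 3

Put $A_\phi=\cos\phi\,A+\sin\phi\,A'$. We first show that $A_\phi^2$ is close to 1 on the vacuum. Start from

$$
AA'+A'A=(A_++B)(A_+-B)-(A_-+B')(A_--B')-(1-B^2)+(1-B'^2).
$$

The factors $A_++B$ and $A_-+B'$ have norm at most $1+\sqrt2$. Also, $(1-S^2)^2\le1-S^2$ for any Hermitian contraction $S$. The Cauchy-Schwarz inequality and (14) then give

$$\big\|(AA'+A'A)|0\rangle\big\|^2\le\big(2(1+\sqrt2)^2+2\big)\sqrt2\,\varepsilon\le20\varepsilon .$$

Expanding $1-A_\phi^2$ and using (14) again, we find for every $\phi$

$$
\big\|(1-A_\phi^2)|0\rangle\big\|^2\le(2^{1/4}+\sqrt5)^2\varepsilon\le12\varepsilon.\tag{16}
$$

The next lemma shows that $1-A_\phi^2$ cannot have small Weyl coefficients for all $\phi$. It reflects the indivisibility of the unit in the K-theory of noncommutative tori [15]. The elementary device of odd denominators and a determinant was used by Passer [16] for a Borsuk-Ulam theorem.

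**Lemma 4.** Write $1-A_\phi^2=\sum_{h\in F+F}c_h(\phi)W_h$. Then $\sum_h|c_h(\phi)|\ge1$ for some $\phi$.

*Proof.* The additive group generated by $F$ is finitely generated and torsion-free, so we identify it with $\mathbb Z^r$. Write $A_\phi=\sum_kb_k(\phi)W_k$. For any real antisymmetric form $\theta$ on $\mathbb Z^r$, define

$$
c_h(\phi,\theta)=\delta_{h,0}-\sum_{k+l=h}b_k(\phi)b_l(\phi)e^{-i\theta(k,l)/2}.
$$

For $\theta=\Delta_{PJ}$ these are the coefficients in the statement.

Suppose first that $\theta$ takes values in $4\pi\mathbb Z/q$, with $q$ odd. On $\ell^2((\mathbb Z/q)^r)$, the unitaries

$$(U_k\psi)(j)=e^{-i\theta(k,j)/2}\psi(j-k)$$

obey $U_kU_l=e^{-i\theta(k,l)/2}U_{k+l}$. The matrices $\mathsf A_\phi=\sum_kb_k(\phi)U_k$ are Hermitian, have odd size, and satisfy $\mathsf A_\pi=-\mathsf A_0$. Their determinant is real, so it vanishes at some $\phi\in[0,\pi]$. At that angle, $1-\mathsf A_\phi^2=\sum_hc_h(\phi,\theta)U_h$ has the eigenvalue 1. Hence $\sum_h|c_h(\phi,\theta)|\ge1$.

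Such forms $\theta$ are dense among all real antisymmetric forms. The finite sum $\sum_h|c_h(\phi,\theta)|$ is jointly continuous, and $[0,\pi]$ is compact. Letting $\theta\to\Delta_{PJ}$ proves the lemma. ∎

We finish with an uncertainty-principle estimate of the kind used by Gur and Tamuz [17] for sparse functions on the Boolean cube. At the angle given by Lemma 4, the bound (16) and the definition of $\gamma$ yield

$$
12\varepsilon\ \ge\ \gamma\sum_h|c_h(\phi)|^2\ \ge\ \frac{\gamma}{|F+F|}\ \ge\ \frac{\gamma}{3N^2}.\tag{17}
$$

This proves Theorem 3. ∎

Equation (17) also explains the shape of the construction. If $F$ fills a box in a lattice of fixed rank, then $|F+F|=O(N)$, and resolved settings cannot do better than order $1/N$. The frequencies of Sect. II form a cross made of two long thin boxes, whose sumset has $N^{2-o(1)}$ elements.

## V. Conclusion

The results are as follows.

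* The operators (11), with explicit smooth test functions, approach $2\sqrt2$ in tangent diamonds of any size and for any positive mass. A deficit $\varepsilon$ costs $O\big(\varepsilon^{-1/2}\log^{9/2}(1/\varepsilon)\big)$ Weyl operators.
* A Weyl polynomial in a single smeared field, as used in [6], needs at least $\varepsilon^{-1+o(1)}$ terms. Other summation schemes can therefore improve the rate of [6] only by logarithmic factors.
* Resolved settings need at least $(72\varepsilon)^{-1/2}$ terms, so the new construction is optimal among them up to logarithms.

The improvement is asymptotic. The constants have not been optimized, and no comparison with the numerical examples of [6] at their values of $N$ is claimed. The test functions also probe very short distances, of order $Re^{-3L}$, from the point of tangency. Finally, Theorem 3 weakens when $\gamma$ is small, and whether strongly overlapping Weyl terms can beat the exponent 2 is not decided here.

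## Appendix A: The massive scalar field and its Cauchy data

With $\omega_k=\sqrt{k^2+m^2}$, our conventions are

$$
\varphi(t,x)=\int\frac{dk}{4\pi\omega_k}\big(e^{-i\omega_kt+ikx}a_k+\text{h.c.}\big),\qquad[a_k,a^\dagger_{k'}]=4\pi\omega_k\,\delta(k-k').
$$

The inner product is $\langle h|h'\rangle=\langle0|\varphi(h)\varphi(h')|0\rangle$, so that $[\varphi(h),\varphi(h')]=i\Delta_{PJ}(h,h')$.

Given real $p,q\in C_0^\infty(\mathbb R)$, let $\psi$ solve the Klein-Gordon equation with $\psi(0,\cdot)=-q$ and $\dot\psi(0,\cdot)=p$. With $\beta(t)=\varrho(\frac12+\frac t{2\delta})$, define

$$
[p,q]=(\Box+m^2)(\beta\psi)=\ddot\beta\psi+2\dot\beta\dot\psi .
$$

This is a smooth function supported where $|t|\le\delta$ and $x$ is within $\delta$ of the supports of $p,q$. For the data of Sect. III, the choice $\delta=Re^{-3L}/3$ places its support inside $O_+$ or $O_-$.

Green's formula and conservation of $\int dx\,(\varphi\dot\psi-\dot\varphi\psi)$ give $\varphi([p,q])=\int dx\,(p\varphi+q\dot\varphi)|_{t=0}$. Therefore

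$$
\Delta_{PJ}([p,q],[\tilde p,\tilde q])=\int dx\,(p\tilde q-q\tilde p),\qquad \|[p,q]\|^2=\int\frac{dk}{4\pi}\Big(\frac{|\hat p|^2}{\omega_k}+\omega_k|\hat q|^2\Big).\tag{A1}
$$

## Appendix B: Fourier truncation

Let $b$ be one of the symbols $X$, $Y_1$ or $G_j(nu_j,\xi)$. Assign the weight $\nu_i=n$ to the coordinate $u_j$ in the last case, and the weight $\nu_i=1$ in all other instances.

A derivative of $G_j(nu_j,\xi)$ in $u_j$ acts on $G_j$ as $n\partial_t+\partial_{u_j}$. The Gevrey bounds thus give

$$
\|\partial_i^\ell b\|_\infty\le C_0^{\ell+1}\,\ell!^{\,s}\,\nu_i^\ell,\qquad s=\tfrac98,
$$

with $C_0$ independent of $n$.

Put $\rho(k)=\max_i|k_i|/\nu_i$. Integrating by parts $\ell$ times gives $|b_k|\le C_0(C_0\ell^s/\rho)^\ell$. The choice $\ell=\lfloor(\rho/eC_0)^{1/s}\rfloor$ then yields

$$|b_k|\le Ce^{-c\rho(k)^{1/s}}.$$

For an integer $M\ge1$, at most $81nM^4$ frequencies have $\rho(k)\le M$. Hence, for an integer $\Lambda\ge1$,

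$$
\sum_{\rho(k)>\Lambda}|b_k|\le Cn\sum_{M\ge\Lambda}(M+1)^4e^{-cM^{1/s}}\le C'n\,e^{-c\Lambda^{1/s}/2}.
$$

For $\Lambda=\lceil C''(\log n)^s\rceil$ with $C''$ large, this is at most $n^{-2}/3$.

The truncation to $\rho(k)\le\Lambda$ is again a symbol. It has at most $81n\Lambda^4$ terms, all with $\sum_i|k_i|\le(n+3)\Lambda$. This proves (10).
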